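\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\NP}{\text{\normalfont NP}}
\newcommand{\XP}{\text{\normalfont XP}}
\newcommand{\W}{\text{\normalfont W[1]}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ep}{\epsilon}
\let\phi=\varphi

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{krule}{Reduction Rule}

\begin{document}

\title{Quadratic Assignment Parameterized Below the Average Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the problem of deciding whether a symmetric instance of
\textsc{Quadratic Assignment} has a solution that costs at least $k$ less
than the average. We show that it is $\NP$-complete already for $k=1$.
Nevertheless, for every fixed $k$ it can be solved in polynomial time,
with arbitrary integral distances, if the flows form a regular graph of
any degree and there are no linear costs, or if they form a graph of
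bounded degree without isolated vertices. Both cases are $\W$-hard, and
the second is fixed-parameter tractable when the flow graph has bounded
treewidth. Regularity cannot be relaxed: a single vertex whose degree is
larger by one makes the problem $\NP$-complete for a constant~$k$.
\end{abstract}

\section{Introduction}

Each instance $I$ of a parameterized problem comes with an integer $k$,
its \emph{parameter}. The problem belongs to $\XP$ if it can be solved in
time $|I|^{g(k)}$ for a computable function $g$, and it is
\emph{fixed-parameter tractable} (FPT) if time $g(k)|I|^{O(1)}$ suffices.
A $\W$-hard problem is not FPT unless $\text{FPT}=\W$, and a problem that
is $\NP$-hard for one value of $k$ is not in $\XP$ unless $\text{P}=\NP$.
These notions, as well as treewidth, are explained in~\cite{Cygan}.

In the \textsc{Quadratic Assignment} problem of Koopmans and
Beckmann~\cite{KB}, we have to place $n$ facilities on $n$ locations. Each
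pair of facilities pays the flow between them times the distance between
their locations, and each facility may also pay a linear cost that depends
on its own location. If the flows are given by a graph $H$ and there are
no linear costs, the task is to find a lightest spanning copy of $H$ in a
weighted complete graph. A cycle $H$ gives the \textsc{Traveling Salesman}
problem, a balanced complete bipartite graph gives \textsc{Bisection}, and
a union of equal cliques gives balanced partitioning.

The average cost of an assignment is easy to compute, and conditional
expectations lead to an assignment that costs no more (cf.~\cite{GW}).
The average is a tight upper bound on the optimum, since all assignments
may cost the same. In the framework of Mahajan, Raman and
Sikdar~\cite{MRS}, the next question is whether we can decide efficiently
if some assignment beats the average by~$k$.

The answer is known for particular flows. Gutin and Patel~\cite{GP} proved
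fixed-parameter tractability when $H$ is a cycle; their running time
depends on $k$ as $O(k^3)!$. Chen and Zhou~\cite{CZ} proved it for
constraint satisfaction with a global cardinality constraint, which
includes bisection problems. See~\cite{GM} for a survey of the area; as
noted in~\cite{KS}, few of its results concern weighted problems. To our
knowledge, the complexity of the general question has not been determined,
and membership in $\XP$ was not known even for cubic graphs~$H$.

In this paper we show that the general problem is $\NP$-complete for
$k=1$, and we solve it in polynomial time, for each fixed $k$, on two
large classes of flows. The algorithms work as follows. We take a random
assignment, pair up the facilities, and allow the two members of each pair
to exchange their locations. The cost becomes a quadratic polynomial in
independent signs. If its coefficients are large, the answer is
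\textsc{yes}. If they are small, the instance is equivalent to a sparse
one, whose answer is decided by the locations of a few facilities.

Several ingredients come from earlier work. Second and fourth moments were
used to beat the average by H{\aa}stad and Venkatesh~\cite{HV} and by
Alon, Gutin and Krivelevich~\cite{AGK}, and to bound \textsc{no}-instances
of parameterized problems by Gutin, Kim, Szeider and Yeo~\cite{GKSY}.
Bollob\'as and Scott~\cite{BS} used random disjoint transpositions to
study the overlap of two graphs. For cycles, Gutin and Patel~\cite{GP}
passed from alternating sums on 4-cycles to a sparse equivalent weighting
and then considered a matching of negative entries. We follow this plan
for flows of bounded degree.

Sections~\ref{secIneq} and~\ref{secQAP} contain the inequalities and
reduction rules that we need. In Section~\ref{secBD}, we consider flows of
bounded degree without isolated vertices, and we allow linear costs. We
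obtain algorithms with running times $n^{O(k)}$ and $2^{O(k)}n^{t+O(1)}$,
where $t$ bounds the treewidth of the subgraphs of the flow graph with
$O(k)$ vertices.

In Section~\ref{secReg}, we consider regular flow graphs without linear
costs. We prove that the problem is in $\XP$, with an exponent that does
not depend on the degree.

In Section~\ref{secHard}, we prove that both classes are $\W$-hard. We
also prove $\NP$-completeness for a constant $k$ when isolated vertices
are admitted to the first class, or when one degree in the second class is
larger by one. Section~\ref{secd} lists some remaining questions.

\section{Probabilistic Inequalities}\label{secIneq}

Let $\ep_1,\dots,\ep_r$ be independent and uniform in $\{-1,1\}$, and let
\begin{equation}\label{eqX}
X=x_0+\sum_u x_u\ep_u+\sum_{u<v}x_{uv}\ep_u\ep_v
\end{equation}
have real coefficients. The mean of $X$ is $x_0$ and its variance is
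$\sigma^2=\sum x_u^2+\sum x_{uv}^2$. For polynomials of degree two,
Bonami's inequality \cite[Section~9.1]{OD} states that
$\E((X-x_0)^4)\le 81\sigma^4$. It has the following standard consequence
(cf.~\cite{AGK,GKSY}).

\begin{lemma}\label{lemMom}
We have $x_0-\min X\ge\sigma/18$.
\end{lemma}
\begin{proof}
Let $Y=X-x_0$. By H\"older's inequality,
$\sigma^2\le(\E|Y|)^{2/3}(\E Y^4)^{1/3}$, and so $\E|Y|\ge\sigma/9$. As
$Y$ has mean zero, $\E\max\{-Y,0\}=\E|Y|/2$.
\end{proof}

The next lemma is a simple form of H{\aa}stad's bound for polynomials in
which every variable occurs rarely~\cite{Hastad}.

\begin{lemma}\label{lemOcc}
Suppose that the graph with edges $\{uv: x_{uv}\ne0\}$ has maximum degree
at most $D$, where $D\ge1$. Then each of $\sum|x_u|$ and $\sum|x_{uv}|$ is
at most $2D(x_0-\min X)$.
\end{lemma}
\begin{proof}
Let $J$ be an independent set of the graph. Fix $\ep_u$ for $u\in J$ so
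that $x_u\ep_u=-|x_u|$, and keep the other signs random. The mean of $X$
becomes $x_0-\sum_{u\in J}|x_u|$. Next, let $J$ be a matching, and
condition on $x_{uv}\ep_u\ep_v=-|x_{uv}|$ for all $uv\in J$. All other
nonconstant terms still have mean zero, so the mean of $X$ becomes
$x_0-\sum_{uv\in J}|x_{uv}|$. Greedy coloring splits the vertices into at
most $2D$ independent sets and the edges into at most $2D$ matchings.
\end{proof}

\section{Quadratic Assignment}\label{secQAP}

Let $V$ be a set of $n$ facilities and $P$ a set of $n$ locations. The
\emph{flows} $A=(a_{ij})_{i,j\in V}$ and the \emph{distances}
$B=(b_{pq})_{p,q\in P}$ are symmetric matrices with zero diagonals, and
$C=(c_{ip})_{i\in V,p\in P}$ is the matrix of \emph{linear costs}. Flows
are nonnegative, while $B$ and $C$ may have entries of both signs. An
\emph{assignment} is a bijection $\pi:V\to P$, and its cost is
\[
f(\pi)=\sum_{\{i,j\}}a_{ij}b_{\pi(i)\pi(j)}+\sum_i c_{i\pi(i)}.
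\]
We call the summands the \emph{terms} of $\pi$. The average cost is
\[
\bar f=\binom n2^{-1}\sum_{\{i,j\}}a_{ij}\sum_{\{p,q\}}b_{pq}
+\frac1n\sum_{i,p}c_{ip}.
\]

\begin{quote}
\textsc{Quadratic Assignment Below Average} (\textsc{QABA})\nopagebreak

\emph{Instance:} Integral matrices $A,B,C$ as above and a positive
integer~$k$.\nopagebreak

\emph{Parameter:} $k$.\nopagebreak

\emph{Question:} Does some assignment $\pi$ satisfy $f(\pi)\le\bar f-k$?
\end{quote}

The \emph{flow graph} $H$ has vertex set $V$ and an edge $ij$ whenever
$a_{ij}>0$. We write $N[S]$ for the closed neighborhood of $S$ in $H$. A
\emph{partial assignment} is an injection $\phi:S\to P$ with
$S\subseteq V$. Its size is $|S|$, and its cost $f(\phi)$ is the sum of
the terms that involve only facilities of $S$. We put
$\|B\|=\sum_{\{p,q\}}|b_{pq}|$ and $\|C\|=\sum_{i,p}|c_{ip}|$. Running
times count arithmetic operations, and the constants hidden in $O(\cdot)$
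and $\Omega(\cdot)$ are absolute. In our algorithms we may assume that
$n\ge100$.

For a matrix $M$, define the \emph{bracket}
\[
M[i,i';j,j']=m_{ij}-m_{i'j}-m_{ij'}+m_{i'j'}.
\]
Let $\alpha$ and $\beta$ be the mean absolute values of the brackets of
$A$ and of $B$, respectively, over all quadruples of distinct indices.

Let $r=\lfloor n/2\rfloor$. Choose independent uniformly random orderings
$i_1,i_1',\dots,i_r,i_r',\dots$ of $V$ and $p_1,p_1',\dots,p_r,p_r',\dots$
of $P$. For $\ep\in\{-1,1\}^r$, let $\pi_\ep$ send $(i_u,i_u')$ to
$(p_u,p_u')$ if $\ep_u=1$, and to $(p_u',p_u)$ if $\ep_u=-1$. If $n$ is
odd, the last facility goes to the last location. Put $X(\ep)=f(\pi_\ep)$.
From now on, expectations are taken over the two orderings.

\begin{lemma}\label{lemX}
The function $X$ has the form {\rm(\ref{eqX})}, with
\[
x_{uv}=\tfrac14\,A[i_u,i_u';i_v,i_v']\,B[p_u,p_u';p_v,p_v'].
\]
In particular, $\E|x_{uv}|=\alpha\beta/4$. For a \textsc{no}-instance,
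$\E(x_0-\min X)<k$.
\end{lemma}
\begin{proof}
Every term of $\pi_\ep$ depends on at most two signs. The coefficient of
$\ep_u\ep_v$ in $b_{\pi_\ep(i_u)\pi_\ep(i_v)}$ is
$B[p_u,p_u';p_v,p_v']/4$, and it changes sign when $i_u$ is replaced by
$i_u'$ or $i_v$ by $i_v'$. This gives the formula. For each $\ep$ the
assignment $\pi_\ep$ is uniformly distributed, so $\E x_0=\bar f$. For a
\textsc{no}-instance we always have $\min X>\bar f-k$.
\end{proof}

We apply each of the following rules once, in the given order.

\begin{krule}\label{ruleB}
For each location $p$, consider the numbers
$g_p(q,y)=(b_{pq}+b_{py}-b_{qy})/2$, where $\{q,y\}$ ranges over the
2-subsets of $P\setminus\{p\}$. Let $z_p$ be one of these numbers that is
a median of them. Replace each $b_{pq}$ with $p\ne q$ by $b_{pq}-z_p-z_q$,
and each $c_{ip}$ by $c_{ip}+z_p\sum_j a_{ij}$.
\end{krule}

\begin{krule}\label{ruleC}
Choose $i'\in V$ and $p'\in P$ that minimize $\sum_{i,p}|C[i,i';p,p']|$,
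and replace each $c_{ip}$ by $C[i,i';p,p']$.
\end{krule}

The first rule preserves the cost of every assignment, and the second adds
the same constant to all these costs. Hence the answer is preserved. We
call the resulting instance \emph{reduced}. Its entries are multiples of
$1/2$. The brackets of $B$ on distinct indices are unchanged, so they are
still integers, and Lemma~\ref{lemX} remains valid.

\begin{lemma}\label{lemRed}
In a reduced instance, $\|B\|\le2\beta\binom n2$ and $\|C\|\le\gamma n^2$,
where $\gamma$ is the mean of $|C[i,i';p,p']|$ over $i\ne i'$ and
$p\ne p'$.
\end{lemma}
\begin{proof}
For distinct $p,q,y,y'$ we have
\[
g_p(q,y)-g_p(q,y')=B[p,q;y,y']/2.
\]
Choose $p$ at random, and then two independent random 2-subsets $e,e'$ of
$P\setminus\{p\}$. Given that $|e\cap e'|=1$, the mean of
$|g_p(e)-g_p(e')|$ is $\beta/2$. Given that $e\cap e'=\emptyset$, it is at
most $\beta$, as we see by passing through a random 2-subset that meets
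both. A median minimizes the mean absolute deviation, so the mean of
$|g_p(e)-z_p|$ is at most $\beta$. For every $y\notin\{p,q\}$, the new
value of $b_{pq}$ equals
\[
(g_p(q,y)-z_p)+(g_q(p,y)-z_q).
\]
Averaging over $p,q,y$ proves the first bound.

Rule~\ref{ruleC} does not change the brackets of $C$, and the sum that it
minimizes has mean $\gamma(n-1)^2$ over all $i',p'$. This proves the
second bound.
\end{proof}

\section{Flows of Bounded Degree}\label{secBD}

Throughout this section we assume that
\begin{equation}\label{eqDeg}
1\le\sum_j a_{ij}\le\Delta\qquad\text{for every } i\in V.
\end{equation}
Thus $H$ has maximum degree at most $\Delta$ and no isolated vertices. The
matrices $B$ and $C$ are arbitrary.

\begin{lemma}\label{lemSparse}
There is an integer $K=O(\Delta^2k)$, depending only on $\Delta$ and $k$,
such that every reduced \textsc{no}-instance with $n\ge8(\Delta+1)$ has
$\|B\|\le Kn$ and $\|C\|\le Kn$.
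\end{lemma}
\begin{proof}
Choose $i\in V$, a neighbor $j$ of $i$, a facility $i'\notin N[j]$, and a
facility $j'\notin N[i]\cup N[i']$. The four facilities are distinct, and
$A[i,i';j,j']=a_{ij}\ge1$. Therefore
\[
\alpha\ge n(n-\Delta-1)(n-2\Delta-2)/n^4\ge 1/(2n).
\]
If $x_{uv}\neq0$, then an edge of $H$ joins $\{i_u,i_u'\}$ to
$\{i_v,i_v'\}$. So Lemma~\ref{lemOcc} applies with $D=2\Delta$, and
Lemma~\ref{lemX} gives
\begin{equation}\label{eqTwo}
\E\sum_{u<v}|x_{uv}|<4\Delta k,\qquad \E\sum_u|x_u|<4\Delta k.
\end{equation}
The first expectation equals $\binom r2\alpha\beta/4$. Hence
$\beta=O(\Delta k/n)$.

Write $x_u=C[i_u,i_u';p_u,p_u']/2+y_u$, where $y_u$ is the coefficient of
$\ep_u$ in the sum of the quadratic terms that involve $i_u$ or $i_u'$.
Then $|y_u|$ is at most the sum of the absolute values of these terms,
averaged over $\ep$. Their total flow is at most $2\Delta$, and the mean
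absolute distance is at most $2\beta$ by Lemma~\ref{lemRed}. Thus
$\E|y_u|\le4\Delta\beta$. By~(\ref{eqTwo}), we get
$r(\gamma/2-4\Delta\beta)<4\Delta k$, and so $\gamma=O(\Delta^2k/n)$. Now
apply Lemma~\ref{lemRed}.
\end{proof}

We may take $K\ge k$. Call a facility $i$ \emph{heavy} if $c_{ip}\ne0$ for
more than $n/(8\Delta)$ locations $p$. Call a location $p$ \emph{heavy} if
$c_{ip}\ne0$ for more than $n/(8\Delta)$ facilities $i$, or if
$b_{pq}\ne0$ for more than $n/(8\Delta)$ locations $q$. Let $F_0$ and
$L_0$ be the sets of heavy facilities and heavy locations. Nonzero entries
have absolute value at least $1/2$, so the bounds of Lemma~\ref{lemSparse}
imply $|F_0|+|L_0|=O(\Delta K)$.

For $F\subseteq V$ and $L\subseteq P$, a partial assignment $\phi:S\to P$
is \emph{$(F,L)$-closed} if
\[
F\subseteq S,\qquad L\subseteq\phi(S),\qquad N[\phi^{-1}(L)]\subseteq S.
\]
The next proof adapts the exchange argument of Sauer and
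Spencer~\cite{SS}.

\begin{lemma}\label{lemExt}
Let $n\ge8(\Delta+1)$. Every $(F_0,L_0)$-closed partial assignment of size
at most $n/4$ extends to an assignment of the same cost.
\end{lemma}
\begin{proof}
Let $S$ be the domain, and let $\pi$ be an extension with the fewest
nonzero terms. Suppose that a nonzero term involves a facility
$i\notin S$. By closedness, neither $i$ nor the location of any member of
$N[i]$ is heavy. Discard a facility $j$ if one of the following holds:
\begin{enumerate}
\item $j\in S\cup N[i]$;
\item $c_{i\pi(j)}\ne0$ or $c_{j\pi(i)}\ne0$;
\item $b_{\pi(j)\pi(h)}\ne0$ for some neighbor $h$ of $i$;
\item $b_{\pi(i)\pi(h)}\ne0$ for some neighbor $h$ of $j$.
\end{enumerate}
These conditions discard at most $3n/8$, $n/4$, $n/8$ and $n/8$
facilities, respectively, so some $j$ remains. Exchange the locations of
$i$ and $j$. All terms that involve $i$ or $j$ become zero, and the other
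terms do not change. This contradicts the choice of $\pi$.
\end{proof}

\begin{lemma}\label{lemCore}
There is an absolute constant $\kappa$ with the following property. Given
a reduced instance, in polynomial time we can either conclude that the
answer is \textsc{yes}, or find sets $F\subseteq V$, $L\subseteq P$ and an
integer $s$ with $|F|,|L|\le s\le\kappa\Delta^6k$ such that
\[
\min_\pi f(\pi)=
\min\{f(\phi):\ \phi\text{ is $(F,L)$-closed and has size at most } s\}.
\]
\end{lemma}
\begin{proof}
If $n\le\kappa\Delta^6k$, take $F=V$, $L=P$ and $s=n$. So assume that
$n>\kappa\Delta^6k$, where $\kappa$ is large. By Lemma~\ref{lemSparse}, we
may also assume that $\|B\|,\|C\|\le Kn$.

For a random assignment, the expected sum of the absolute values of the
terms is at most $\Delta Kn/(n-1)+K\le M$, where $M=3\Delta K$. Hence
$\bar f\ge-M$, and some assignment has cost at most $M$ and at most $2M$
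nonzero terms. Restrict this assignment to the facilities in its nonzero
terms, the heavy facilities, and the facilities at heavy locations
together with their neighbors. We obtain an $(F_0,L_0)$-closed partial
assignment $\phi_0$ of cost at most $M$ and size $O(\Delta^2K)$. Fix an
integer $s_0=O(\Delta^2K)$ that exceeds this size bound by $2(4M+2k)$, and
put $\ell=(\Delta+2)s_0+1$.

Greedily find a maximal family $\mathcal M_1$ of disjoint pairs $(i,p)$
with $c_{ip}<0$, and a maximal family $\mathcal M_2$ of disjoint pairs
$\{p,q\}$ with $b_{pq}<0$.

\paragraph{Case 1:} One of the families has at least $\ell$ members. We
claim that every $(F_0,L_0)$-closed $\phi:S\to P$ with $|S|\le s_0$ can be
extended by at most two facilities so that its cost drops by at least
$1/2$.

If $|\mathcal M_1|\ge\ell$, some $(i,p)\in\mathcal M_1$ has $i\notin N[S]$
and $p\notin\phi(S)$, and we place $i$ at~$p$.

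If $|\mathcal M_2|\ge\ell$, some $\{p,q\}\in\mathcal M_2$ avoids
$\phi(S)$, so neither $p$ nor $q$ is heavy. There are at least $n$ ordered
pairs $(i,j)$ of adjacent facilities. At most
$2\Delta(\Delta+1)s_0\le n/2$ of them meet $N[S]$, and at most $n/4$ have
$c_{ip}\ne0$ or $c_{jq}\ne0$. We place one of the remaining pairs at
$(p,q)$. This proves the claim.

Apply the claim $4M+2k$ times, starting with $\phi_0$, and then apply
Lemma~\ref{lemExt}. The resulting assignment costs at most
$-M-k\le\bar f-k$, so the answer is \textsc{yes}.

\paragraph{Case 2:} Both families have fewer than $\ell$ members. Let $F$
consist of $F_0$ and the facilities in $\mathcal M_1$. Let $L$ consist of
$L_0$ and the locations in $\mathcal M_1$ and $\mathcal M_2$. Put
$s=|F|+(\Delta+1)|L|$. Then $s=O(\Delta^6k)$, so
$s\le\kappa\Delta^6k/4\le n/4$.

By maximality of the families, and since flows are nonnegative, each
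negative term of an assignment $\pi$ involves a facility of $F$ or a
location of $L$. Hence the restriction of $\pi$ to $F\cup N[\pi^{-1}(L)]$
costs at most $f(\pi)$. This restriction is $(F,L)$-closed and has size at
most $s$. Conversely, every $(F,L)$-closed partial assignment is
$(F_0,L_0)$-closed, so Lemma~\ref{lemExt} gives the opposite inequality
between the two minima.
\end{proof}

We are ready to describe the algorithms.

\begin{theorem}\label{thBD}
Instances of \textsc{QABA} that satisfy {\rm(\ref{eqDeg})} can be solved
in time $n^{O(\Delta^6k)}$. They can also be solved in time
$2^{O(\Delta^7k)}n^{t+O(1)}$, where $t$ is the largest treewidth of a
subgraph of $H$ with at most $\kappa\Delta^6k$ vertices.
\end{theorem}
\begin{proof}
Reduce the instance and apply Lemma~\ref{lemCore}. Unless the answer is
already known, we need the least cost of an $(F,L)$-closed partial
assignment of size at most $s$. Trying all of them gives the first bound.

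For the second bound we use color-coding~\cite{AYZ}. For every $m$, one
can construct in time $2^{O(m)}n^{O(1)}$ a family of $m$-colorings of an
$n$-set such that each subset of size at most $m$ is colored injectively
by some member~\cite{NSS}. Take such families for $V$ with
$m=(\Delta+1)s$ and for $P$ with $m=s$. In each coloring, give every
element of $F\cup L$ a new private color. We do the following for each
pair of colorings.

A \emph{piece} is a partial assignment $\psi:T\to P$ such that $H[T]$ is
connected, $|T|\le s$, $N[\psi^{-1}(L)]\subseteq T$, and the locations in
$\psi(T)$ have distinct colors. The set $T$ is traced by a walk of length
less than $2s$, so there are at most $n(\Delta+1)^{2s}$ choices for it.
For each $T$ and each color set $Q'$, we compute the least cost of a piece
with domain $T$ whose locations have exactly the colors $Q'$. To do this,
find a tree decomposition of $H[T]$ of width at most $t$, in time
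$n^{t+O(1)}$ by~\cite{ACP}. Then run the usual dynamic program, whose
states record the locations of the facilities in a bag and the set of
colors used so far. A facility with a neighbor outside $T$ is not allowed
a location in $L$. This takes time $2^{O(s)}n^{t+O(1)}$ for each~$T$.

A second dynamic program combines pieces. Its states are pairs $(R,Q)$ of
sets of facility colors and location colors, and it starts at
$(\emptyset,\emptyset)$ with cost zero. A piece with domain $T$ and
location colors $Q'$ may be added if $Q\cap Q'=\emptyset$ and no vertex of
$N[T]$ has a color in $R$. We then add the colors of $T$ to $R$, add $Q'$
to $Q$, and add the cost of the piece. A state is final if it contains all
private colors and $|Q|\le s$.

The pieces that lead to a final state have disjoint images, and their
domains are disjoint and mutually nonadjacent. So their union is an
$(F,L)$-closed partial assignment of size $|Q|$, and its cost is the sum
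of their costs. Conversely, let $\phi:S\to P$ be optimal. Some pair of
colorings is injective on $N[S]$ and on $\phi(S)$. For this pair, the
restrictions of $\phi$ to the components of $H[S]$ are pieces that lead to
a final state. Hence the least cost of a final state, over all pairs of
colorings, is the required minimum. The total time is
$2^{O(\Delta s)}n^{t+O(1)}$.
\end{proof}

\noindent{\bf Remark.} For fixed $\Delta$, we obtain time
$2^{O(k)}n^{O(1)}$ whenever $H$ has bounded treewidth. This covers
prescribed spanning trees of bounded degree, fixed powers of Hamilton
cycles, and partitions into cliques of a fixed size. The problem is also
FPT on flow graphs of bounded degree and girth $\Omega(\log n)$: either
$t=1$, or $n$ is bounded by a function of~$k$.

\section{Regular Flow Graphs}\label{secReg}

In this section $A$ is the adjacency matrix of a $d$-regular graph $H$,
and $C=0$. The degree $d$ is a part of the input. Replacing $H$ by its
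complement and $B$ by $-B$ adds a constant to all costs, and for $d=0$ the
answer is \textsc{no}. So we assume that $1\le d\le(n-1)/2$.
Rule~\ref{ruleB} produces the linear costs $c_{ip}=dz_p$, and
Rule~\ref{ruleC} removes them. Thus the reduced instance also has $C=0$.

Lemma~\ref{lemOcc} is too weak when $d$ is large, and we use
Lemma~\ref{lemMom} instead. The difficulty is that the variance of $X$
depends on the orderings, and we must show that it is not concentrated on
a few of them.

\begin{lemma}\label{lemReg}
There is an integer $K=O(k^2)$, depending only on $k$, such that every
reduced \textsc{no}-instance has $\|B\|\le Kn/d$.
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{eqAlpha}
\frac d{2n}\le\alpha\le\frac{4d}{n-1}.
\end{equation}
The upper bound is the triangle inequality. For $i\ne i'$, consider the
$n-2$ numbers $a_{ij}-a_{i'j}$ with $j\notin\{i,i'\}$. They lie in
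$\{-1,0,1\}$ and sum to zero, so the number $h=h(i,i')$ of ones is at most
$(n-2)/2$. Hence at least $2h(n-2-h)\ge h(n-2)$ ordered pairs $(j,j')$
have $A[i,i';j,j']\ne0$. Counting by $j$ gives
\[
\sum_{i\ne i'}h(i,i')=nd(n-1-d)\ge nd(n-1)/2,
\]
and the lower bound follows.

Next, fix distinct locations $p,p'$. If $p,p',q,q',y$ are distinct, then
\[
B[p,p';q,q']=B[p,y;q,q']+B[y,p';q,q'].
\]
So each ordered pair $(q,q')$ with $B[p,p';q,q']\neq0$ gives at least
$n-4$ nonzero brackets, and different pairs give different quadruples.
Brackets are integers, so at most $\beta n^4$ of them are nonzero.
Therefore
\begin{equation}\label{eqRow}
|\{(q,q'):B[p,p';q,q']\ne0\}|\le\beta n^4/(n-4),
\end{equation}
where $q,q'$ range over distinct locations outside $\{p,p'\}$.

Let $Z$ be the number of nonzero coefficients $x_{uv}$, and put
$\mu=nd\beta$. Fix $u<v$, and condition on the four facilities and four
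locations with indices $u$ and $v$. This determines $x_{uv}$, while the
rest of the two orderings remain uniform and independent. Consider another
pair of indices.

\paragraph{Case 1:} The pair is disjoint from $\{u,v\}$. A random
quadruple avoids four given elements with probability at least $1/2$. So
the coefficient is nonzero with conditional probability at most
$2\alpha\cdot2\beta=O(d\beta/n)$. There are fewer than $n^2$ such pairs.

\paragraph{Case 2:} The pair shares one index with $\{u,v\}$; say it is
$\{u,w\}$. Its bracket in $A$ vanishes unless $i_w$ or $i_w'$ is adjacent
to $i_u$ or $i_u'$, which has conditional probability at most $4d/(n-4)$.
By~(\ref{eqRow}), its bracket in $B$ is nonzero with conditional
probability $O(n\beta)$. So the coefficient is nonzero with conditional
probability $O(d\beta)$. There are fewer than $n$ such pairs.

\medskip
It follows that the conditional mean of $Z$ is $O(1+\mu)$, whatever the
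eight fixed elements are. By the Cauchy--Schwarz inequality,
$\sigma\ge\sum_{u<v}|x_{uv}|/\sqrt Z$, where a summand with $x_{uv}=0$ is
read as zero. Apply Jensen's inequality to $Z^{-1/2}$ in each summand,
under the corresponding conditioning. With~(\ref{eqAlpha}), this gives
\[
\E\sigma\ge\frac{\binom r2\alpha\beta/4}{O(\sqrt{1+\mu})}
=\Omega\left(\frac{\mu}{\sqrt{1+\mu}}\right).
\]
By Lemmas~\ref{lemMom} and~\ref{lemX}, we have $\E\sigma<18k$. Hence
$\mu=O(k^2)$, and Lemma~\ref{lemRed} gives $\|B\|\le\beta n^2=\mu n/d$.
\end{proof}

The next lemma depends on the absence of linear costs.

\begin{lemma}\label{lemMin}
Let $\tau<0$. In a reduced instance with $C=0$, every assignment of cost
at most $\tau$ has a restriction of cost at most $\tau$ and size less than
$4|\tau|+2$.
\end{lemma}
\begin{proof}
Write $f(S)$ for the cost of the restriction to $S$. Take a minimal set
$S$ with $f(S)\le\tau$, and let $m=|S|\ge2$. For each $i\in S$ we have
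$f(S-i)>\tau\ge f(S)$, and so $f(S-i)\ge f(S)+1/2$. As each nonzero term
involves two facilities,
\[
\sum_{i\in S}f(S-i)=(m-2)f(S).
\]
Thus $(m-2)f(S)\ge mf(S)+m/2$, that is, $f(S)\le-m/4$. The same identity
now gives $m\tau<(m-2)f(S)\le-m(m-2)/4$, and hence $m<4|\tau|+2$.
\end{proof}

\begin{theorem}\label{thReg}
If $A$ is the adjacency matrix of a regular graph and $C=0$, then
\textsc{QABA} can be solved in time $n^{O(k^{13})}$.
\end{theorem}
\begin{proof}
Let $K\ge k$ be as in Lemma~\ref{lemReg}. If $d\le16K$, apply
Theorem~\ref{thBD} with $\Delta=d$. So let $d>16K$, and reduce the
instance. If $\|B\|>Kn/d$, answer \textsc{yes}. Otherwise $B$ has at most
$4Kn/d$ nonzero entries. Call a location \emph{active} if its row of $B$
is nonzero. There are at most $4Kn/d\le n/4$ active locations.

\paragraph{Case 1:} $d\ge n/(60K)$. There are at most $240K^2$ active
locations, and the cost depends only on the facilities placed there. We
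try all possibilities in time $n^{O(k^4)}$.

\paragraph{Case 2:} $d<n/(60K)$. We claim that every partial assignment of
size at most $14K$ extends to an assignment of the same cost. We fill the
remaining locations in three rounds.

At most $16K$ locations have more than $n/(4d)$ nonzero entries in their
rows. First fill those among them that are empty, each time with a
facility that is neither placed nor adjacent to a placed facility. This is
possible because $30K(d+1)\le60Kd<n$.

Next, fill each remaining active location $p$ with an unplaced facility
that has no neighbor at a location $q$ with $b_{pq}\ne0$. At most
$14K+n/4$ facilities are already placed, and the second condition excludes
at most $d\cdot n/(4d)=n/4$. Since $n>60Kd$, a suitable facility exists.

Finally, fill the inactive locations arbitrarily. No step creates a
nonzero term, so the claim holds.

Put $\tau=\bar f-k$. We have $|\bar f|\le d\|B\|/(n-1)\le2K$, and so
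$\tau\ge-3K$. By the claim and Lemma~\ref{lemMin}, the answer is
\textsc{yes} exactly when some partial assignment of size at most $14K$
costs at most $\tau$; if $\tau\ge0$, the empty one does. This can be
checked in time $n^{O(k^2)}$.
\end{proof}

\section{Hard Cases}\label{secHard}

In all reductions below, $A$ is the adjacency matrix of $H$, unspecified
entries of $B$ and $C$ are zero, and all costs are even. We add dummy
locations so that $|P|=|V|$.

\begin{theorem}\label{thNP}
\textsc{QABA} with $C=0$ is $\NP$-complete in each of the following cases:
(1)~$k=1$ and $H$ consists of a cycle and isolated vertices;
(2)~$k=11$ and, for some $d\ge1$, one vertex of $H$ has degree $d+1$ and
all others have degree~$d$.
\end{theorem}
\begin{proof}
Membership in $\NP$ is clear.

\paragraph{Case 1.} It is $\NP$-complete to decide whether a graph $G$ on
$m\ge3$ vertices has a Hamilton cycle through a given edge $e$; this is
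the Hamilton path problem with prescribed ends~\cite{GJ}. Let $n=5m^2$,
let $H$ consist of an $m$-cycle and $n-m$ isolated vertices, and let
$P\supseteq V(G)$. Give $e$ distance $-2$, and give distance $2$ to each
pair that meets $V(G)$ and is not an edge of $G$.

Every assignment costs at least $-2$. Equality holds exactly when the
image of the cycle contains $e$ and no pair of distance $2$. Such a cycle
cannot leave $V(G)$, so it is a Hamilton cycle of $G$ through $e$. Since
$|\bar f|\le2m\cdot2m/n<1$, we have $f(\pi)\le\bar f-1$ if and only if
$f(\pi)=-2$.

\paragraph{Case 2.} The Hamilton cycle problem is $\NP$-complete for
bipartite graphs~\cite{GJ}. Let $G$ be bipartite with $m$ vertices, where
we may assume that $m\ge8$ is even, and put $d=m-1$.

One component of $H$ consists of a vertex called the \emph{hub} and the
vertices $(x,y)$ with $x\in\mathbb Z_m$ and $1\le y\le m-3$. Vertices with
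the same $x$ form a clique, and $(x,y)$ is adjacent to $(x\pm1,y)$. In
addition, $(x,y)$ is adjacent to the hub if $y=1$, and to $(x+m/2,y)$ if
$y\ge2$. Add disjoint copies of $K_m$ until $n\ge m^5$. The hub has degree
$d+1$, and its neighbors induce an $m$-cycle. Every other vertex has
degree $d$, and its neighborhood consists of a clique and at most three
more vertices.

Let $P$ contain $V(G)$ and a special location $h$. Give the pair $hq$
weight $-2$ for each $q\in V(G)$, give weight $2m$ to each nonadjacent
pair of vertices of $G$, and give weight zero to all other pairs. The
distance of a pair is its weight, increased by $2m-12$ if the pair
contains $h$. Put $f'=f-(2m-12)d$. Then $f'(\pi)$ is the total weight of
the image of $H$, plus $2m-12$ if the hub is at $h$.

If the image contains a pair of weight $2m$, then $f'(\pi)\ge0$. Suppose
that it does not. As $G$ is bipartite, each clique of $H$ has at most two
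vertices located in $V(G)$. So if the hub is not at $h$, at most five
pairs of weight $-2$ are used, and $f'(\pi)\ge-10$. If the hub is at $h$
and $j$ of its neighbors are located in $V(G)$, then $f'(\pi)=2m-12-2j$.
This is at least $-10$ unless $j=m$, in which case the neighbors trace a
Hamilton cycle of $G$. Conversely, placing the hub at $h$ and its
neighbors along a Hamilton cycle gives $f'(\pi)=-12$.

The absolute value of the average of $f'$ is at most
\[
\frac{2m}n+\frac m{n-1}(2m+m^3)<1.
\]
Hence some assignment beats the average by $11$ if and only if $G$ is
Hamiltonian.
\end{proof}

\begin{theorem}\label{thW}
\textsc{QABA} is $\W$-hard in each of the following cases:
(1)~$H$ is regular and $C=0$; (2)~$H$ is a square grid.
\end{theorem}
\begin{proof}
{\bf Case 1.} Deciding whether a regular graph $G$ has a clique on $m$
vertices is $\W$-hard with parameter $m\ge2$~\cite{Cai}. Let $H$ consist
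of $m^2$ disjoint copies of $G$, and give distance $-2$ to all pairs in a
fixed set of $m$ locations. Every assignment costs at least $-m(m-1)$, and
this value is attained if and only if $G$ has the required clique. If $G$
has degree $d$, then $\bar f=-m(m-1)d/(n-1)\in(-1,0]$. So we can take
$k=m(m-1)-1$.

\medskip\noindent{\bf Case 2.} In \textsc{Grid Tiling}, each cell of an
$m\times m$ grid has a set of ordered pairs of integers. We must choose a
pair in each cell so that vertically adjacent choices agree in the first
coordinate and horizontally adjacent choices agree in the second. This
problem is $\W$-hard with parameter $m$ \cite[Section~14.4]{Cygan}.

Create a location for each cell and each pair in its set, and let $R$ be
the number of these locations. Let $H$ be the square grid with
$n=100(R+m)^2$ vertices, and identify an $m\times m$ corner of $H$ with
the cells. Put $c_{ip}=-2$ if location $p$ belongs to cell $i$. Put
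$b_{pq}=2$ if $p$ and $q$ belong to adjacent cells and violate the
required agreement.

Every assignment costs at least $-2m^2$, and one of this cost gives a
tiling. Conversely, a tiling gives an assignment of this cost: fill the
unchosen nondummy locations with facilities outside the corner that are
adjacent neither to each other nor to the corner. Since
$|\bar f|\le2R/n+4R^2/(n-1)<1$, we can take $k=2m^2-1$.
\end{proof}

\section{Discussions}\label{secd}

We have seen that beating the average of a quadratic assignment instance
by a constant is $\NP$-complete in general, but can be decided in
polynomial time for the two classes of Theorems~\ref{thBD}
and~\ref{thReg}. By Theorem~\ref{thW}, neither class as a whole is
fixed-parameter tractable unless $\text{FPT}=\W$.

These results do not classify every family of flow graphs. Our reduction
for square grids uses linear costs, and we do not know whether grids
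remain $\W$-hard when $C=0$. The reductions of Theorem~\ref{thNP} use at
least three different distances. They leave open whether the problem is in
$\XP$ when $C=0$ and both $A$ and $B$ are adjacency matrices of arbitrary
graphs. Finally, the exponent $O(k^{13})$ in Theorem~\ref{thReg} comes
only from degrees $d=O(k^2)$, and we ask whether it can be reduced
to~$O(k)$.

\end{document}
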